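\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\hphi}{\hat{\phi}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\corr}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

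\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The mirror theorem for torus knots in lens spaces]{A short proof of the mirror theorem for torus knots in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A torus knot in the lens space $L(p,-1)$ determines a Lagrangian $L_{r,s}$ in the orbifold $\cX=[(\cO_{\bP^1}(-1)\oplus\cO_{\bP^1}(-1))/\bZ_p]$. Yu and Zong proved that topological recursion on the mirror curve computes the open-closed Gromov-Witten invariants of $(\cX,L_{r,s})$ in all genera. We give a simpler proof, which quotes neither the remodeling theorem nor the comparisons of A- and B-models behind it. The mirror curve is quadratic in one coordinate, and a single binomial expansion of the powers of its root identifies the disk potentials and all the weights in the two graph sums.
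\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}
Large $N$ duality predicts that the Chern-Simons invariants of a knot in $S^3$ count holomorphic curves in the resolved conifold, with boundary on a Lagrangian determined by the knot \cite{OV}. For torus knots, Diaconescu, Shende and Vafa \cite{DSV} constructed the Lagrangian and defined the counts by localization. Brini, Eynard and Mari\~no \cite{BEM} proposed a spectral curve for these knots, and Fang and Zong \cite{FZ} proved that the Eynard-Orantin recursion \cite{EO07} on it computes the counts. Borot and Brini \cite{BB} conjectured an extension to spherical Seifert manifolds. Its mirror symmetry part was established for $L(p,-1)$ by Yu and Zong \cite{YZ}.

These results are relatives of the Remodeling Conjecture \cite{BKMP}, proved in \cite{EO15,FLZ}, because a torus knot behaves like an Aganagic-Vafa brane with fractional framing \cite{BEM,DSV,JKS}. The proof in \cite{YZ} writes both sides as graph sums. It matches the disk potentials by a computation with series, and takes three further comparisons from \cite{FLZ}: those of the $R$-matrices, of the vertex weights, and of the canonical basis with certain forms on the curve. In \cite{FLZ} these rest on an isomorphism between quantum cohomology and the Jacobian ring of a three-dimensional Landau-Ginzburg model, followed by a dimensional reduction. The recent theorem of Fang, Liu, Yu and Zong on branes with fractional framing \cite{FLYZ26} also takes the comparison of graph sums from \cite{FLZ}.

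We replace all four comparisons by one computation on the curve itself. No Landau-Ginzburg model, Jacobian ring or Picard-Fuchs system is needed.

\subsection{Statement of the main result}
Let $p,r,s$ be pairwise coprime positive integers with $r+s=pk$, $k\in\bZ$. Let $F_{g,n}(\btau;X_1,\dots,X_n)$ be the open Gromov-Witten potential of $(\cX,L_{r,s})$ in genus $g$ with $n$ boundary components. The mirror curve $C_q\subset(\bC^*)^2$ is
\begin{equation}\label{eqn:curve}
V+Q(U)+q_1U^pV^{-1}=0,\qquad Q(U)=1+\sum_{j=1}^{p-1}q_{j+1}U^j+U^p.
\end{equation}
Choose integers $\gamma,\delta$ with $r\delta+k\gamma=1$, and put
\[
X=e^{-x}=U^rV^{-k},\qquad Y=e^{-y}=U^\gamma V^\delta .
\]
The function $\eta=X^{1/r}$ is a local coordinate at the puncture $\fs_0$ where $(U,V)=(0,-1)$. Integrating the Eynard-Orantin forms of $(C_q,x,y)$ from $\fs_0$ gives series $W_{g,n}(\eta_1,\dots,\eta_n,q)$. The precise definitions are in Sections \ref{sec:open} and \ref{sec:EO}, and Remark \ref{rem:sign} explains the sign convention. Let $\fh$ be the operator that keeps the monomials in which every $\eta_j$ has exponent divisible by $r$.

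\begin{theorem}[{\cite[Theorem 1.1]{YZ}}]\label{thm:main}
For all $g\ge0$ and $n\ge1$, under the mirror map $\btau=\btau(q)$ and $X_j=\eta_j^r$,
\[
F_{g,n}(\btau;X_1,\dots,X_n)=(-1)^{g-1}r^n\,\fh\cdot W_{g,n}(\eta_1,\dots,\eta_n,q).
\]
\end{theorem}

Since \eqref{eqn:curve} is quadratic in $V$, every power of $V$ has an explicit expansion in $q$. We use it to integrate $e^{x/z}dy$ along two kinds of contours. A loop around $\fs_0$ gives binomial coefficients and a ray from $U=0$ to $U=\infty$ gives Beta functions. In both cases the terms add up to the $I$-function of $\cX$. The loop then yields the disk potential and the open leaves. The rays yield the $R$-matrix as $z\to0$, and the leading term of that same asymptotic identity yields the canonical basis and the vertex weights.

We quote three general theorems, all of which are also used in \cite{YZ}: the genus zero mirror theorem for toric stacks, Givental's formula, and the graph sum for topological recursion (Theorems \ref{thm:mirror}, \ref{thm:Givental} and \ref{thm:DOSS}). The first two do not mention the mirror curve, and the third does not mention $\cX$.

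Several ideas in the proof are borrowed. Comparing graph sums, and fixing the $R$-matrix by its value at $q=0$, is the strategy of \cite{FLZ}. That paper is also the source of the use of second derivatives of $y\,dx$ and of the identity \eqref{eqn:BB}, and we reprove what we need of both. Obtaining $R$ from oscillatory integrals and Stirling's formula goes back to Givental \cite{Gi}; see \cite{BCR,XYZ} for related uses of one-dimensional integrals. Lemma \ref{lem:periods}(2) is an elementary instance of the relation between periods and Gamma classes \cite{Ir}, proved for mirror curves in general in \cite{FLYZ25}. Our contribution is to show that here one expansion supplies every comparison, so that the Frobenius structures need not be identified beforehand.

\subsection{Overview of the paper}
Section \ref{sec:knots} recalls the geometry of $(\cX,L_{r,s})$. Sections \ref{sec:A} and \ref{sec:B} define the two models, state the quoted theorems, and prove one short lemma on each side. Section \ref{sec:ms} contains the expansion and the proof of Theorem \ref{thm:main}, which is divided into Theorems \ref{thm:disk}, \ref{thm:annulus} and \ref{thm:stable}.

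\section{Torus knots in lens space and the orbifold resolved conifold}\label{sec:knots}
Because $p$ divides $r+s$, the $(r,s)$ torus knot in $S^3\subset\bC^2$ is invariant under the action of $\bZ_p$ with weights $(1,-1)$, and so descends to $L(p,-1)$. The conifold transition carries its conormal bundle, shifted off the zero section, to a Lagrangian $L_{r,s}\subset\cX$; see \cite{DSV} and \cite[Section 2]{YZ}. Here $\bZ_p$ acts trivially on $\bP^1$ and with weights $(1,-1)$ on the fibers.

The invariants depend only on the following features of the construction. A one-dimensional torus $T_{r,s}$ acts on $\cX$, and its maximal compact subgroup preserves $L_{r,s}$. It has two fixed points $\fp_\ep$, $\ep\in\{0,1\}$, and the unique invariant orbidisk bounded by $L_{r,s}$ is centered at $\fp_0$. The open invariants have degree zero in the equivariant parameter, which we set equal to $1$. The weights of the fiber at $\fp_\ep$ are then
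\[
(w_0,w_0')=\Big(\frac rp,\frac sp\Big),\qquad (w_1,w_1')=\Big(-\frac sp,-\frac rp\Big),
\]
and the weight along $\bP^1$ is $-w_\ep-w_\ep'=(-1)^{\ep+1}k$. None of these weights vanishes, so the results quoted below for the big torus of $\cX$ specialize to $T_{r,s}$.

\section{Open-closed Gromov-Witten theory: the A-model}\label{sec:A}

\subsection{Equivariant cohomology}
We write $\langle c\rangle$ for the fractional part of a real number $c$, and $(c)_l=c(c+1)\cdots(c+l-1)$. The letter $h$ ranges over $\{0,\frac1p,\dots,\frac{p-1}p\}$, and $h'=\langle-h\rangle$. Thus $h+h'\in\{0,1\}$.

Let $\cH$ be the equivariant Chen-Ruan cohomology of $\cX$, with Poincar\'e pairing $(\ ,\ )$. It has a basis $\one_{\ep,h}$. This class vanishes at $\fp_{1-\ep}$, and at $\fp_\ep$ it is the unit of the sector with ages $h,h'$ in the directions of weights $w_\ep,w_\ep'$. The dual basis vector $\one^*_{\ep,h}$ is a multiple of $\one_{\ep,h'}$.

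The algebra $\cH$ is semisimple. Its characters are indexed by the $2p$ pairs $\si=(\ep,\xi)$ with $\xi^p=1$. The character $\si$ kills $\one_{1-\ep,h}$ and sends $\one_{\ep,h}$ to $\xi^{ph}w_\ep^h(w_\ep')^{h'}$, where negative weights are given the argument $\pi$. The corresponding idempotent has square norm $1/\Delta_\ep$, where $\Delta_\ep=-p^2w_\ep w_\ep'(w_\ep+w_\ep')$. Rescaled to norm one, it is
\begin{equation}\label{eqn:phi0}
\hphi_\si^{\,0}=\frac1{\sqrt{\Delta_\ep}}\sum_h\xi^{ph}w_\ep^h(w_\ep')^{h'}\,\one^*_{\ep,h}.
\end{equation}
Put $H_0=\one$, $H_1=k\one_{1,0}$, and $H_{j+1}=\one_{0,j/p}+\one_{1,j/p}$ for $1\le j<p$. Then $H_1$ is the lift of the hyperplane class that vanishes at $\fp_0$. We work at the point $\btau=\sum_{a=1}^p\tau_aH_a$, and write $\partial_a=\partial/\partial\tau_a$.

\subsection{The $\cS$-operator and genus zero mirror symmetry}
For $\bd=(d_1,\dots,d_p)\in\bZ_{\ge0}^p$, let $q^{\bd}=\prod q_a^{d_a}$, $\bd!=\prod d_a!$, and
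\[
m=d_1+\sum_{j=1}^{p-1}\frac jp\,d_{j+1},\qquad
m'=d_1+\sum_{j=1}^{p-1}\frac{p-j}p\,d_{j+1},\qquad N=m+m'.
\]
Thus $N=2d_1+d_2+\dots+d_p$. Define
\begin{equation}\label{eqn:I}
I_h(\alpha,\beta)=\sum_{\bd:\,\langle m\rangle=h}(-1)^N\frac{q^{\bd}}{\bd!}\,
\frac{(\alpha+h)_{\fl m}\,(\beta+h')_{\fl{m'}}}{(\alpha+\beta+1)_{d_1}}.
\end{equation}
The mirror map is
\[
\tau_1=\log q_1,\qquad \tau_{j+1}=-I_{j/p}(0,0)=q_{j+1}+O(q^2)\quad(1\le j<p).
\]
It identifies $\bC[\![e^{\tau_1},\tau_2,\dots,\tau_p]\!]$ with $\bC[\![q]\!]$.

Let $\langle\!\langle\cdots\rangle\!\rangle_{g,n}=\sum_{d,l}\frac1{l!}\langle\cdots,\btau^l\rangle_{g,n+l,d}$ be the generating series of equivariant descendant invariants, where $\psi$ is the cotangent class of the coarse curve. The three-point series in genus zero define the quantum product $\star$ on $\cH[\![q]\!]$, which is the Chen-Ruan product at $q=0$. The $2p$ classes
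\begin{equation}\label{eqn:basis}
H_a\star H_b,\qquad a\in\{0,1\},\quad b\in\{0,2,3,\dots,p\},
\end{equation}
reduce at $q=0$ to $\one_{0,h}+\one_{1,h}$ and $k\one_{1,h}$, so they form a basis of $\cH[\![q]\!]$. The vectors \eqref{eqn:phi0} extend uniquely to an orthonormal basis $\hphi_\si$ of $\cH[\![q]\!]$ consisting of multiples of idempotents. Write $H_a\star\hphi_\si=\lambda_a^\si\hphi_\si$.

The $\cS$-operator is defined by
\[
(T,\cS(z)T')=(T,T')+\sum_{l\ge0}z^{-l-1}\langle\!\langle T,T'\psi^l\rangle\!\rangle_{0,2}.
\]
The topological recursion relation in genus zero and the divisor equation give
\begin{equation}\label{eqn:QDE}
z\partial_a\cS(z)=H_a\star\cS(z),\qquad
\cS(z)\one^*_{\ep,h}=q_1^{\ep k/z}\big(\one^*_{\ep,h}+O(q)\big);
\end{equation}
see for instance \cite{Ir}. On functions of $(q,z)$ let $\partial_0$ denote multiplication by $1/z$. If $K\in\cH$ is independent of $q$, then \eqref{eqn:QDE} gives
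\begin{equation}\label{eqn:second}
(H_a\star H_b,\cS(z)K)=z^2\partial_a\partial_b(\one,\cS(z)K),\qquad 0\le a,b\le p.
\end{equation}
Restricted to the fixed points, the mirror theorem for toric stacks reads as follows.

\begin{theorem}[\cite{CCIT,CCK}]\label{thm:mirror}
Under the mirror map,
\[
J_{\ep,h}(z):=(\one,\cS(z)\one^*_{\ep,h})
=q_1^{\ep k/z}(-z)^{-h-h'}\,I_h\Big(-\frac{w_\ep}z,-\frac{w_\ep'}z\Big).
\]
\end{theorem}

By \eqref{eqn:basis} and \eqref{eqn:second}, the coefficients in $q$ of $q_1^{-\ep k/z}\cS(z)\one^*_{\ep,h}$ are rational in $z$. They are regular at every $z\neq0$ at which those of $q_1^{-\ep k/z}J_{\ep,h}$ are. We substitute numbers for $z$ in this sense.

\subsection{The A-model $R$-matrix and graph sum}
Let $e_\si$ be an orthonormal basis, let $c_\si$ be invertible scalars, and let $R(z)=1+O(z)$ be a series of operators with $R^*(-z)R(z)=1$. For $2g-2+n>0$, Givental's graph sum $\cG^{R,c}_{g,n}(T_1(\psi),\dots,T_n(\psi))$ runs over connected stable graphs of genus $g$ with $n$ ordered leaves and any number of dilaton leaves. Each graph contributes $1/|\Aut|$ times the contraction of the following tensors:
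\begin{itemize}
\item $R^{-1}(\psi)T_j(\psi)$ at the $j$-th leaf;
\item $\psi\,(1-R^{-1}(\psi))\sum_\si c_\si e_\si$ at a dilaton leaf;
\item $\sum_\si\big(e_\si\otimes e_\si-R^{-1}(\psi)e_\si\otimes R^{-1}(\psi')e_\si\big)/(\psi+\psi')$ at an edge;
\item $\sum_\si c_\si^{2-2g'-n'}\int_{\Mbar_{g',n'}}(e_\si,\,\cdot\,)^{\otimes n'}$ at a vertex of genus $g'$ and valence $n'$.
\end{itemize}
We use only that this finite sum is multilinear and is determined by the scalars $c_\si$ and the matrix $(e_\si,R(z)e_\rho)$.

With $B_l(\cdot)$ the Bernoulli polynomials, put
\[
E_{\ep,h}(z)=\exp\sum_{l\ge1}\frac{(-z)^l}{l(l+1)}
\left(\frac{B_{l+1}(h')}{w_\ep^l}+\frac{B_{l+1}(h)}{(w_\ep')^l}+\frac{B_{l+1}(0)}{(-w_\ep-w_\ep')^l}\right).
\]

\begin{theorem}[Givental \cite{Gi}; Zong \cite{Zo} for orbifolds]\label{thm:Givental}
There is a series $R(z)\in1+z\End(\cH)[\![q,z]\!]$ with $R^*(-z)R(z)=1$ such that:
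\begin{enumerate}
\item $(z\partial_a+\lambda^\si_a)(R\hphi_\si)=H_a\star R\hphi_\si$ for $1\le a\le p$;
\item $R(z)|_{q=0}\,\one^*_{\ep,h}=E_{\ep,h}(z)\,\one^*_{\ep,h}$;
\item for $2g-2+n>0$, with $e_\si=\hphi_\si$ and $c_\si=(\one,\hphi_\si)$,
\[
\corr{\frac{T_1}{z_1-\psi},\dots,\frac{T_n}{z_n-\psi}}_{g,n}
=\cG^{R,c}_{g,n}\Big(\frac{\cS(z_1)T_1}{z_1-\psi},\dots,\frac{\cS(z_n)T_n}{z_n-\psi}\Big).
\]
\end{enumerate}
\end{theorem}

The next lemma recognizes $R\hphi_\si$ without prior knowledge of $\hphi_\si$ or $\lambda^\si_a$.

\begin{lemma}\label{lem:unique}
Let $f\in\cH[\![q,z]\!]$ and $\lambda_a\in\bC[\![q]\!]$ satisfy $(z\partial_a+\lambda_a)f=H_a\star f$ for $1\le a\le p$. If $f=R\hphi_\si$ at $q=0$, then $f=R\hphi_\si$.
\end{lemma}
\begin{proof}
At $z=0$ the equation gives $(\lambda_a-\lambda_a^\si)(f,\hphi_\si)|_{z=0}=0$. The second factor is a unit, so $\lambda_a=\lambda_a^\si$. Hence $f-R\hphi_\si$ solves the same equation and vanishes at $q=0$. Suppose that it is nonzero, with lowest term $z^lf_l$. Then $H_a\star f_l=\lambda_a^\si f_l$. The $H_a$ generate the algebra by \eqref{eqn:basis}, so $f_l=b\,\hphi_\si$ with $b\in\bC[\![q]\!]$. Pairing the coefficient of $z^{l+1}$ in the equation with the unit vector $\hphi_\si$ gives $0=(\partial_af_l,\hphi_\si)=\partial_ab$. So $b$ is constant. It vanishes at $q=0$, a contradiction.
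\end{proof}

\subsection{Open-closed Gromov-Witten invariants}\label{sec:open}
As in \cite{KL,DSV,FLT}, the open invariants are defined by their localization formula. A fixed map is a closed stable map with $n$ covers of the orbidisk attached at $\fp_0$. For the cover of degree $\mu$, put $z=1/\mu$ and $h=\langle r\mu/p\rangle$. Its deformations have weights $z,\dots,\fl{r\mu/p}z$ and $z,\dots,\fl{s\mu/p}z$, and its obstructions have weights $-z,\dots,-(k\mu-1)z$. Together with the $\mu$ deck transformations and the node, they give the insertion $D(\mu)\one^*_{0,h}/(z(z-\psi))$, where
\[
D(\mu)=\frac{(-1)^{k\mu-1}}{\mu^{1+h+h'}}\cdot\frac{(k\mu-1)!}{\fl{r\mu/p}!\,\fl{s\mu/p}!}.
\]
Thus, with $h_j=\langle r\mu_j/p\rangle$, the open potential is
\begin{equation}\label{eqn:F}
F_{g,n}=\sum_{\mu_1,\dots,\mu_n>0}
\corr{\frac{D(\mu_1)\one^*_{0,h_1}}{z_1(z_1-\psi)},\dots,\frac{D(\mu_n)\one^*_{0,h_n}}{z_n(z_n-\psi)}}_{g,n}\bigg|_{z_j=1/\mu_j}\prod_{j=1}^nX_j^{\mu_j}.
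\end{equation}
This is the potential of \cite[Section 3.11]{YZ}, where $pD(\mu)$ is denoted by $D'(\mu)$. Maps without a closed component are included through the usual unstable terms:
\begin{gather*}
\Big\langle\frac T{z-\psi}\Big\rangle_{0,1,0}=z(\one,T),\qquad
\Big\langle\frac T{z-\psi},T'\Big\rangle_{0,2,0}=(T,T'),\\
\Big\langle\frac T{z_1-\psi},\frac{T'}{z_2-\psi}\Big\rangle_{0,2,0}=\frac{(T,T')}{z_1+z_2}.
\end{gather*}

Lemma \ref{lem:periods}(1) will show that $J_{0,\langle r\mu/p\rangle}$ is regular at $z=1/\mu$, so that
\[
\Xi_\mu=D(\mu)\,\cS(1/\mu)\one^*_{0,\langle r\mu/p\rangle}\in\cH[\![q]\!]
\]
is defined. The coefficient $F_{g,n}[\mu_1,\dots,\mu_n]$ of $\prod X_j^{\mu_j}$ in \eqref{eqn:F} is then
\begin{align}
F_{0,1}[\mu]&=(\one,\Xi_\mu),\label{eqn:F01}\\
F_{0,2}[\mu_1,\mu_2]&=\frac{\mu_1^2\mu_2^2}{\mu_1+\mu_2}\,(\Xi_{\mu_1},\Xi_{\mu_2}),\label{eqn:F02}\\
F_{g,n}[\mu_1,\dots,\mu_n]&=\cG^{R,c}_{g,n}\Big(\frac{\mu_1^2\,\Xi_{\mu_1}}{1-\mu_1\psi},\dots,\frac{\mu_n^2\,\Xi_{\mu_n}}{1-\mu_n\psi}\Big)\qquad(2g-2+n>0).\label{eqn:Fgn}
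\end{align}
The first line is the string equation and the third is Theorem \ref{thm:Givental}(3). The second is the standard consequence of the WDVV equation that the two-point series, with its unstable term, equals $(\cS(z_1)T,\cS(z_2)T')/(z_1+z_2)$.

\section{Mirror curve and the B-model}\label{sec:B}

\subsection{Geometry of the mirror curve}
Let $q$ be small with $q_1\ne0$. The compactification $\overline C_q$ of \eqref{eqn:curve} is a double cover of the $U$-line, branched at the $2p$ roots of $Q^2-4q_1U^p$. It has genus $p-1$, and the four punctures lie over $U=0,\infty$.

Let $\Omega$ be the complement in $\bP^1$ of fixed small disks around the roots of $1+U^p$. The branch points lie in these disks. Over $\Omega$, let $Z$ be the root of
\[
Z^2-QZ+q_1U^p=0
\]
that equals $1+U^p$ at $q=0$. The ratio $Z/(1+U^p)$ is holomorphic in $(U,q)$, also at $q_1=0$. It is uniformly close to $1$, and equals $1$ at $U=0,\infty$. The curve has two sheets over $\Omega$. Sheet $0$ is $V=-Z$ and contains $\fs_0$, and sheet $1$ is $V=-q_1U^p/Z$. On sheet $\ep$, up to additive constants independent of $q$,
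\begin{equation}\label{eqn:xy}
x=\ep k\tau_1-w_\ep\log U^p+(w_\ep+w_\ep')\log Z,\qquad y=-\frac1k\log U-\frac\delta k\,x .
\end{equation}
At $q=0$ the form $dx$ has simple zeros at $U=\xi(w_\ep/w_\ep')^{1/p}$, $\xi^p=1$. They deform to simple zeros $P_\si$, $\si=(\ep,\xi)$, at which $dy\neq 0$. Since $dx$ has four simple poles, it has $2p$ zeros, so there are no others. Near $P_\si$ write $x=x_\si+\zeta_\si^2/2$. The sign of the coordinate $\zeta_\si$ will be chosen in Proposition \ref{prop:R}.

Let $B$ be the symmetric bidifferential on $\overline C_q$ with a double pole of biresidue $1$ on the diagonal, no other poles, and zero $A$-periods. The $A$-cycles of \cite[Section 4.1]{YZ} are by definition flat cycles on which the periods of $y\,dx$ are among the $2\pi\sqrt{-1}\,\tau_a$. We use only that these periods are affine-linear in $\btau$. Remark \ref{rem:cycles} exhibits such cycles explicitly.

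\subsection{Topological recursion and the B-model potentials}\label{sec:EO}
Let $t\mapsto\bar t$ be the involution $\zeta_\si\mapsto-\zeta_\si$ near $P_\si$. Set $\omega_{0,1}=0$ and $\omega_{0,2}=B$. For $2g-2+n>0$, with $M=\{2,\dots,n\}$, set
\begin{multline}\label{eqn:EO}
\omega_{g,n}(t_1,t_M)=\sum_\si\Res_{t=P_\si}\frac{\int_{\bar t}^{t}B(t_1,\cdot)}{2(y(t)-y(\bar t))\,dx(t)}
\Big(\omega_{g-1,n+1}(t,\bar t,t_M)\\
+\sum_{\substack{g_1+g_2=g\\ M_1\sqcup M_2=M}}\omega_{g_1,|M_1|+1}(t,t_{M_1})\,\omega_{g_2,|M_2|+1}(\bar t,t_{M_2})\Big).
\end{multline}
With $v=-\log V$, the B-model potentials are
\begin{gather*}
W_{0,1}=-\int_0^\eta\big(v-v(\fs_0)\big)\frac{d\eta}\eta,\qquad
W_{0,2}=\int_0^{\eta_1}\!\!\int_0^{\eta_2}\Big(B-\frac{d\eta_1d\eta_2}{(\eta_1-\eta_2)^2}\Big),\\
W_{g,n}=\int_0^{\eta_1}\!\!\cdots\int_0^{\eta_n}\omega_{g,n}\qquad(2g-2+n>0).
\end{gather*}

\begin{remark}\label{rem:sign}
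Reversing the integral $\int_{\bar t}^t$ in \eqref{eqn:EO} multiplies $\omega_{g,n}$ by $(-1)^n$ for $2g-2+n>0$. The recursion is displayed in \cite{YZ} with the reversed integral. However, the graph sum used there, and the sign $(-1)^{g-1}$ in the theorem, correspond to \eqref{eqn:EO}, as one sees from $\omega_{0,3}$. With the reversed integral the sign in Theorem \ref{thm:stable} becomes $(-1)^{g-1+n}$.
\end{remark}

Define
\[
\theta_\si(t)=-\Res_{t'=P_\si}\frac{B(t,t')}{\zeta_\si(t')}.
\]
This is the unique form with zero $A$-periods whose only pole is at $P_\si$, with polar part $d(1/\zeta_\si)$. For a form $\omega=\sum_{j\ge-2}\omega_j\zeta_\si^j\,d\zeta_\si$ near $P_\si$, define the formal Gaussian integral
\[
\langle\omega\rangle_\si=\sqrt{\frac{-z}{2\pi}}\int e^{\zeta_\si^2/2z}\omega
:=\sum_{j\ge-1}(2j-1)!!\,\omega_{2j}\,(-z)^{j+1},
\]
where $(-1)!!=1$ and $(-3)!!=-1$. In particular $\langle\theta_\si\rangle_\rho=\delta_{\si\rho}+O(z)$.

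On the curve, $\partial_a$ for $1\le a\le p$ denotes $\partial/\partial\tau_a$ at fixed $x$, and $\partial_0=-\partial/\partial x$. These commuting operators act on forms by $\partial_a(f\,dx)=(\partial_af)\,dx$. Thus $\partial_0\omega=-d(\omega/dx)$.

The following theorem holds for any compact curve with normalized $B$, provided that $dx$ is meromorphic with simple zeros $P_\si$, at which $dy$ is holomorphic and nonzero.

\begin{theorem}[Eynard \cite{Ey}; Dunin-Barkowski, Orantin, Shadrin and Spitz \cite{DOSS}]\label{thm:DOSS}
Suppose that $d(dy/dx)=\sum_\si\check c_\si\theta_\si$. Define $\check R$ in an orthonormal basis $e_\si$ by $(e_\si,\check R(z)e_\rho)=\langle\theta_\si\rangle_\rho$. Then $\check R^*(-z)\check R(z)=1$, and for $2g-2+n>0$,
\[
\omega_{g,n}=\sum_{\si_j,\ l_j\ge0}\cG^{\check R,\check c}_{g,n}\big(e_{\si_1}\psi^{l_1},\dots,e_{\si_n}\psi^{l_n}\big)\prod_{j=1}^n\partial_0^{\,l_j}\theta_{\si_j}(t_j).
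\]
\end{theorem}

The case of meromorphic $dx$ is treated in \cite[Appendix B]{Ey}; see also \cite[Section 2]{CCGG}. For general $y$ the dilaton leaf is $\psi\sum_\rho\big(\check c_\rho-\langle d(dy/dx)\rangle_\rho|_{z=-\psi}\big)e_\rho$, with $\check c_\rho=(dy/d\zeta_\rho)(P_\rho)$. Our hypothesis on $y$ turns this into the dilaton leaf of $\cG^{\check R,\check c}$.

\subsection{Forms attached to cohomology classes}

\begin{lemma}\label{lem:forms}
For $0\le a,b\le p$, the form $\partial_a\partial_by\,dx$ is a linear combination of the $\theta_\si$.
\end{lemma}
\begin{proof}
The branches of $x$ and $y$ differ by constants independent of $q$. So the form is single-valued, and it is holomorphic away from the $P_\si$ and the punctures.

Near $P_\si$ we have $y=y_0+y_1\sqrt{x-x_\si}$, with $y_0,y_1$ holomorphic in $(x,q)$. A second derivative has the shape $y_2+y_3(x-x_\si)^{-3/2}$, with $y_2,y_3$ again holomorphic. Since $dx=\zeta_\si d\zeta_\si$, the polar part of our form is a multiple of $d(1/\zeta_\si)$.

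Near a puncture, \eqref{eqn:xy} gives $x-\ep k\tau_1=c\log U^{\pm1}+O(U^{\pm1})$ with $c\in\{\pm r,\pm s\}$. So $\tilde\eta=e^{(x-\ep k\tau_1)/c}$ is a local coordinate, and each $\partial_a\tilde\eta$ is a constant multiple of $\tilde\eta$. Moreover $y$ is an affine-linear function of $(x,\tau_1)$ plus a holomorphic function of $(\tilde\eta,q)$ that vanishes at $\tilde\eta=0$. Hence $\partial_a\partial_by=O(\tilde\eta)$, which cancels the pole of $dx$.

Finally, the $A$-periods vanish. If $a=0$ or $b=0$ the form is exact. Otherwise they are second derivatives of affine-linear functions of $\btau$.
\end{proof}

On the basis \eqref{eqn:basis} define
\[
\Theta(H_a\star H_b)=\partial_a\partial_by\,dx,\qquad\text{so that}\quad\Theta(\one)=d(dy/dx).
\]
By \eqref{eqn:xy}, these forms on the two sheets, and their Laurent coefficients at the $P_\si$, depend holomorphically on $q$ near $q=0$. We extend $\Theta$ linearly over $\bC[\![q]\!]$, and read identities involving $\Theta(T)$ as identities of Taylor series in $q$.

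\section{All genus open-closed mirror symmetry}\label{sec:ms}

\subsection{One expansion and its two integrals}

\begin{lemma}\label{lem:periods}
For every $\kappa\in\bC$,
\begin{equation}\label{eqn:Z}
Z^{-\kappa}=\sum_{\bd}(-1)^N\frac{q^{\bd}}{\bd!}\,\frac{(\kappa)_N}{(\kappa+1)_{d_1}}\,\frac{U^{pm}}{(1+U^p)^{\kappa+N}},
\end{equation}
where $(\kappa)_N/(\kappa+1)_{d_1}$ is read as a polynomial in $\kappa$. Moreover:
\begin{enumerate}
\item For an integer $\mu>0$ and $h=\langle r\mu/p\rangle$, the series $J_{0,h}(z)$ is regular at $z=1/\mu$, and
\[
\Res_{U=0}\,U^{-r\mu}Z^{k\mu}\frac{dU}U=\frac{(k\mu)!}{\fl{r\mu/p}!\,\fl{s\mu/p}!}\;\mu^{-h-h'}J_{0,h}(1/\mu).
\]
\item For $\alpha,\beta>0$ and $\xi^p=1$, with principal values of the powers,
\[
\int_{\xi\bR_{>0}}(U^p)^\alpha Z^{-\alpha-\beta}\frac{dU}U
=\frac1p\sum_h\xi^{ph}\,\frac{\Gamma(\alpha+h)\Gamma(\beta+h')}{\Gamma(\alpha+\beta)}\,I_h(\alpha,\beta).
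\]
\end{enumerate}
\end{lemma}
\begin{proof}
The ratio $C=Q/Z$ satisfies the Catalan equation $C=1+(q_1U^p/Q^2)C^2$. By Lagrange inversion,
\[
Z^{-\kappa}=Q^{-\kappa}C^\kappa=\sum_{d_1\ge0}\frac{(\kappa)_{2d_1}}{d_1!\,(\kappa+1)_{d_1}}\,(q_1U^p)^{d_1}Q^{-\kappa-2d_1}.
\]
Expanding the power of $Q$ about $1+U^p$ by the multinomial theorem gives \eqref{eqn:Z}.

(1) Take $\kappa=-k\mu$. Only terms with $\langle m\rangle=h$ contribute. For these, $j=r\mu/p-m$ and $j'=s\mu/p-m'$ are integers with $N+j+j'=k\mu$. We read $1/l!$ as $0$ for $l<0$.

If $d_1\ge k\mu$, then $j,j'<0$, and the term of \eqref{eqn:Z} contributes nothing. In the corresponding term of $J_{0,h}$ both factors of the numerator in \eqref{eqn:I} vanish at $z=1/\mu$, while the denominator has a simple zero. So that term is regular and vanishes too.

Now let $d_1<k\mu$. For $j\ge0$ the coefficient of $U^{pj}$ in $(\kappa)_N(1+U^p)^{-\kappa-N}$ is $(-1)^j(\kappa)_{N+j}/j!=(-1)^N(k\mu)!/(j!\,j'!)$. So for every $j$ the term contributes
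\[
\frac{q^{\bd}}{\bd!\,(1-k\mu)_{d_1}}\cdot\frac{(k\mu)!}{j!\,j'!}.
\]
This is the corresponding term on the right, by Theorem \ref{thm:mirror} and the identities
\[
\Big(h-\frac{r\mu}p\Big)_{\fl m}=(-1)^{\fl m}\frac{\fl{r\mu/p}!}{j!},\qquad
\Big(h'-\frac{s\mu}p\Big)_{\fl{m'}}=(-1)^{\fl{m'}}\frac{\fl{s\mu/p}!}{j'!}.
\]

(2) Take $\kappa=\alpha+\beta$. The series for $(Z/(1+U^p))^{-\kappa}$ converges uniformly on the ray, so we may integrate term by term. Euler's Beta integral in the variable $U^p$ gives
\[
(\kappa)_N\int_{\xi\bR_{>0}}\frac{(U^p)^\alpha U^{pm}}{(1+U^p)^{\kappa+N}}\frac{dU}U
=\frac{\xi^{pm}}p\,\frac{\Gamma(\alpha+m)\Gamma(\beta+m')}{\Gamma(\kappa)}.
\]
Grouping the terms according to $h=\langle m\rangle$ gives \eqref{eqn:I}.
\end{proof}

\begin{remark}\label{rem:cycles}
Although we do not need it, \eqref{eqn:Z} also exhibits the $A$-cycles. Its term linear in $\kappa$ is an expansion of $\log Z$. Let $\nu^p=-1$, and integrate on sheet $0$ around the disk centered at $\nu$. Integration by parts and a termwise residue give
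\[
\frac1{2\pi\sqrt{-1}}\oint\log U\,d\log V=\log\nu+\frac1p\sum_{j=1}^{p-1}\nu^j\tau_{j+1}.
\]
So the vanishing cycles of the degeneration $q_1\to0$ have the property used in Lemma \ref{lem:forms}.
\end{remark}

We now introduce two kinds of functionals $\cL(\omega)=\int e^{x/z}\omega$.
\begin{itemize}
\item For an integer $\mu>0$, let $z=1/\mu$ and $\cL_\mu(\omega)=\Res_{\fs_0}X^{-\mu}\omega$.
\item For $\si=(\ep,\xi)$, let $z$ be real, of the sign that makes $\alpha=-w_\ep/z$ and $\beta=-w_\ep'/z$ positive. Let $\cL_\si(\omega)$ be the integral of $e^{x/z}\omega$ along the ray $\xi\bR_{>0}$ on sheet $\ep$, with a fixed small detour around $P_\si$. Here $x$ is normalized as in \eqref{eqn:xy}, so that $e^{x/z}=q_1^{\ep k/z}(U^p)^\alpha Z^{-\alpha-\beta}$. This function decays like a power of $U$ at both ends of the ray.
\end{itemize}
In both cases integration by parts produces no boundary terms. Differentiating $e^{x/z}\omega$ with respect to $\tau_a$ at fixed $U$ or at fixed $x$ gives the same result up to an exact form. Therefore
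\begin{equation}\label{eqn:parts}
\cL(dx)=0,\qquad\cL(\partial_0\omega)=z^{-1}\cL(\omega),\qquad\cL(\partial_a\omega)=\partial_a\cL(\omega)\quad(1\le a\le p).
\end{equation}

\begin{prop}\label{prop:periods}
We have $\cL_\mu(dy)=\mu^2(\one,\Xi_\mu)$, and for all $T\in\cH[\![q]\!]$,
\[
\cL_\mu(\Theta(T))=-\mu^3(T,\Xi_\mu),\qquad \cL_\si(\Theta(T))=(T,\cS(z)K_\si),
\]
where
\[
K_\si=\frac1{pkz}\sum_h\xi^{ph}(-z)^{h+h'}\,\frac{\Gamma(\alpha+h)\Gamma(\beta+h')}{\Gamma(\alpha+\beta)}\,\one^*_{\ep,h}.
\]
\end{prop}
\begin{proof}
By \eqref{eqn:xy} and \eqref{eqn:parts}, $\cL(dy)=-\frac1k\cL(dU/U)$. Near $\fs_0$ we have $X^{-\mu}=(-1)^{k\mu}U^{-r\mu}Z^{k\mu}$. So Lemma \ref{lem:periods} and Theorem \ref{thm:mirror} give
\[
\cL_\mu(dy)=\mu^2(\one,\Xi_\mu),\qquad\cL_\si(dy)=-z\,(\one,\cS(z)K_\si).
\]
In both cases $\cL(dy)=(\one,\cS(z)K)$ with $K$ independent of $q$. Since $\partial_0(y\,dx)=-dy$, equations \eqref{eqn:parts} and \eqref{eqn:second} give
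\[
\cL(\partial_a\partial_by\,dx)=-z\,\partial_a\partial_b\cL(dy)=-z^{-1}(H_a\star H_b,\cS(z)K).
\]
This is the assertion on the basis \eqref{eqn:basis}.
\end{proof}

\subsection{Mirror symmetry for disk invariants}
If $\omega$ is holomorphic at $\fs_0$, then, since $X=\eta^r$,
\begin{equation}\label{eqn:coef}
[\eta^{r\mu}]\;r\int_0^\eta\omega=\mu^{-1}\cL_\mu(\omega).
\end{equation}
So the functionals $\cL_\mu$ compute exactly the coefficients that $\fh$ retains.

\begin{theorem}\label{thm:disk}
$F_{0,1}=-r\,\fh\cdot W_{0,1}$.
\end{theorem}
\begin{proof}
We have $dv=r\,dy-\gamma\,dx$. By \eqref{eqn:coef}, Proposition \ref{prop:periods} and \eqref{eqn:F01},
\[
[\eta^{r\mu}](-rW_{0,1})=\mu^{-1}[\eta^{r\mu}]\,v=\mu^{-2}\cL_\mu(dy)=(\one,\Xi_\mu)=F_{0,1}[\mu].\qedhere
\]
\end{proof}

\subsection{Identification of the graph weights}

\begin{prop}\label{prop:R}
For a suitable choice of the signs of the $\zeta_\si$, and all $T\in\cH[\![q]\!]$,
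\begin{equation}\label{eqn:key}
\sqrt{-1}\,\langle\Theta(T)\rangle_\si=(T,R(z)\hphi_\si).
\end{equation}
\end{prop}
\begin{proof}
Fix $\si=(\ep,\xi)$, and define $f\in\cH[\![q,z]\!]$ by $(T,f)=\langle\Theta(T)\rangle_\si$. We check that $\pm\sqrt{-1}f$ satisfies the hypotheses of Lemma \ref{lem:unique}.

At $q=0$ the function $(x-\ep k\tau_1)/z$ is real on the ray $\xi\bR_{>0}$. Its only critical point there is a nondegenerate maximum at $P_\si$, and it tends to $-\infty$ linearly in $\log|U|$ at both ends. For small $q$ the function $x-\ep k\tau_1$ changes by a uniformly small amount. Hence, as $z\to0$, only a neighborhood of $P_\si$ contributes to $\cL_\si$, up to an exponentially small relative error. There we move the path onto the line of steepest descent in $\zeta_\si$, after one integration by parts to remove the double pole. For $T$ in the basis \eqref{eqn:basis} and a suitable branch of the square root, Laplace's method gives the asymptotic expansion
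\[
\sqrt{\frac{-z}{2\pi}}\;e^{-x_\si/z}\cL_\si(\Theta(T))\sim\langle\Theta(T)\rangle_\si ,
\]
uniformly for $q$ in a small polydisk. The factor $q_1^{\ep k/z}$ cancels on the left, which is therefore holomorphic on the whole polydisk. By Cauchy's estimates the expansion holds for each Taylor coefficient in $q$. So Proposition \ref{prop:periods} gives, coefficient by coefficient in $q$,
\begin{equation}\label{eqn:asymp}
\sqrt{\frac{-z}{2\pi}}\;e^{-x_\si/z}\,\cS(z)K_\si\sim f .
\end{equation}

By \eqref{eqn:QDE}, the left side of \eqref{eqn:asymp} is annihilated by $z\partial_a+\lambda_a-H_a\star$, where $\lambda_a=\partial x_\si/\partial\tau_a\in\bC[\![q]\!]$. In each order in $q$ this is a linear relation among finitely many Taylor coefficients. It therefore passes to the asymptotic expansion $f$.

It remains to evaluate $f$ at $q=0$. There $U^p=\alpha/\beta$ at $P_\si$, so $q_1^{-\ep k/z}e^{x_\si/z}$ becomes $\alpha^\alpha\beta^\beta/(\alpha+\beta)^{\alpha+\beta}$. By \eqref{eqn:QDE}, $q_1^{-\ep k/z}\cS(z)K_\si$ becomes $K_\si$. Stirling's formula
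\[
\Gamma(\alpha+h)\sim\sqrt{2\pi}\,\alpha^{\alpha+h-\frac12}e^{-\alpha}\exp\sum_{l\ge1}\frac{(-1)^{l+1}B_{l+1}(h)}{l(l+1)\,\alpha^l}
\]
and the symmetry $(-1)^{l+1}B_{l+1}(h)=B_{l+1}(h')$ give
\[
\frac{\Gamma(\alpha+h)\Gamma(\beta+h')}{\Gamma(\alpha+\beta)}\sim
\sqrt{\frac{2\pi(\alpha+\beta)}{\alpha\beta}}\;\frac{\alpha^\alpha\beta^\beta}{(\alpha+\beta)^{\alpha+\beta}}\;\alpha^h\beta^{h'}E_{\ep,h}(z).
\]
Since $(-z)^{h+h'}\alpha^h\beta^{h'}=w_\ep^h(w_\ep')^{h'}$, we obtain
\[
f|_{q=0}=\frac1{pkz}\sqrt{\frac{-z(\alpha+\beta)}{\alpha\beta}}\;\sum_h\xi^{ph}w_\ep^h(w_\ep')^{h'}E_{\ep,h}(z)\,\one^*_{\ep,h}.
\]
As $k^2=(w_\ep+w_\ep')^2$, the square of the factor in front of the sum is $-1/\Delta_\ep$. By \eqref{eqn:phi0} and Theorem \ref{thm:Givental}(2), $\sqrt{-1}f=\pm R\hphi_\si$ at $q=0$. Replacing $\zeta_\si$ by $-\zeta_\si$ changes the sign of $f$, so we may assume that the sign is $+$. Lemma \ref{lem:unique} now gives $\sqrt{-1}f=R\hphi_\si$.
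\end{proof}

\begin{coro}\label{cor:weights}
The following identities hold:
\begin{enumerate}
\item $\sqrt{-1}\,d(dy/dx)=\sum_\si(\one,\hphi_\si)\,\theta_\si$;
\item $\langle\theta_\si\rangle_\rho=(\hphi_\si,R(z)\hphi_\rho)$;
\item $\cL_\mu(\theta_\si)=-\sqrt{-1}\,\mu^3\,(\hphi_\si,\Xi_\mu)$.
\end{enumerate}
\end{coro}
\begin{proof}
Let $T$ belong to the basis \eqref{eqn:basis}. By Lemma \ref{lem:forms}, $\Theta(T)$ is a combination of the $\theta_\si$, and the coefficients are the values of $\langle\Theta(T)\rangle_\si$ at $z=0$. So the constant term of \eqref{eqn:key} gives
\[
\sqrt{-1}\,\Theta(T)=\sum_\si(T,\hphi_\si)\,\theta_\si .
\]
For $T=\one$ this is (1). The matrix $(T,\hphi_\si)$ is holomorphic in $q$ by \eqref{eqn:key}, and it is invertible at $q=0$. Hence on the two sheets the $\theta_\si$ are holomorphic in $q$ near $q=0$, and $\theta_\si=\sqrt{-1}\,\Theta(\hphi_\si)$. Now (2) follows from \eqref{eqn:key}, and (3) from Proposition \ref{prop:periods}.
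\end{proof}

\subsection{Mirror symmetry for annulus invariants}

\begin{theorem}\label{thm:annulus}
$F_{0,2}=-r^2\,\fh\cdot W_{0,2}$.
\end{theorem}
\begin{proof}
We first show that
\begin{equation}\label{eqn:BB}
(\partial_0\otimes1+1\otimes\partial_0)B(t_1,t_2)=\sum_\si\theta_\si(t_1)\theta_\si(t_2).
\end{equation}
The operator on the left kills every form $\varphi(x_1-x_2)\,dx_1dx_2$. Fix a generic $t_2$, and regard both sides as forms in $t_1$. The left side has no pole at $t_2$, because $B-dx_1dx_2/(x_1-x_2)^2$ is regular there. It has no pole at the punctures. At $P_\si$ we have $B=(-\theta_\si(t_2)+O(\zeta_\si))\,d\zeta_\si$, so both sides have polar part $\theta_\si(t_2)\,d(1/\zeta_\si)$. Both have zero $A$-periods, which proves \eqref{eqn:BB}.

The operator also kills $d\eta_1d\eta_2/(\eta_1-\eta_2)^2$, so in \eqref{eqn:BB} we may replace $B$ by the integrand of $W_{0,2}$. Apply $\mu_1^{-1}\cL_{\mu_1}\otimes\mu_2^{-1}\cL_{\mu_2}$. By \eqref{eqn:parts}, \eqref{eqn:coef} and Corollary \ref{cor:weights}(3),
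\[
(\mu_1+\mu_2)\,[\eta_1^{r\mu_1}\eta_2^{r\mu_2}]\,r^2W_{0,2}=-\mu_1^2\mu_2^2\,(\Xi_{\mu_1},\Xi_{\mu_2}).
\]
Comparison with \eqref{eqn:F02} completes the proof.
\end{proof}

\subsection{Mirror symmetry for $2g-2+n>0$}

\begin{theorem}\label{thm:stable}
If $2g-2+n>0$, then $F_{g,n}=(-1)^{g-1}r^n\,\fh\cdot W_{g,n}$.
\end{theorem}
\begin{proof}
Replacing $y$ by $\sqrt{-1}\,y$ multiplies $\omega_{g,n}$ by $(\sqrt{-1})^{2-2g-n}$. By Corollary \ref{cor:weights}(1) and (2), Theorem \ref{thm:DOSS} applies to the curve $(x,\sqrt{-1}\,y)$ with $e_\si=\hphi_\si$, $\check c=c$ and $\check R=R$. Thus $(\sqrt{-1})^{2-2g-n}\omega_{g,n}$ is the graph sum $\cG^{R,c}_{g,n}$ with $j$-th argument $\sum_{\si,l}\hphi_\si\psi^l\,\partial_0^{\,l}\theta_\si(t_j)$. By \eqref{eqn:parts} and Corollary \ref{cor:weights}(3),
\[
\mu^{-1}\cL_\mu\Big(\sum_{\si,l}\hphi_\si\psi^l\,\partial_0^{\,l}\theta_\si\Big)=\frac1{\sqrt{-1}}\cdot\frac{\mu^2\,\Xi_\mu}{1-\mu\psi}.
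\]
Apply $\mu_j^{-1}\cL_{\mu_j}$ in each variable $t_j$. By \eqref{eqn:coef} and \eqref{eqn:Fgn},
\[
(\sqrt{-1})^{2-2g-n}\,[\eta_1^{r\mu_1}\cdots\eta_n^{r\mu_n}]\,r^nW_{g,n}=(\sqrt{-1})^{-n}F_{g,n}[\mu_1,\dots,\mu_n].
\]
This proves the theorem, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
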